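\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[The Lin--Ni problem in dimension two]{The Lin--Ni problem in dimension two for nonlinearities of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive solutions of
\[
-d\Delta u+u=g(u)\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,
\]
where $\Omega\subset\R^2$ is a smooth bounded domain and $g$ has exactly one positive fixed point $a$. We assume that $g$ is a logarithmico-exponential function near infinity, with no upper bound on its growth. We prove that all positive solutions are constant for large $d$, unless
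\[
e^{\alpha(t-a)^2}\ll t\,g(t)\ll e^{\alpha t^2}\quad\text{as }t\to\infty
\]
for some $\alpha>0$. In that case nonconstant solutions exist in every domain, for all $d>0$ outside a sequence tending to zero. Thus Lin--Ni rigidity holds both below and above Trudinger--Moser growth, and fails exactly in a window inside the critical class. For $g(t)=t(e^{t^2}-1)$ we also bound all positive solutions independently of $d$. No symmetry, convexity or energy bound is assumed. The proofs use a Pohozaev inequality with a positive kernel, a sharp estimate at the highest peak, and Morse theory.
\end{abstract}

\maketitle
{\small {\bf Keywords:} Neumann problem; Lin--Ni conjecture; Trudinger--Moser inequality; Supercritical growth; A priori estimates.}

\section{Introduction}

The aim of this paper is to decide, for nonlinearities of any growth, whether a semilinear Neumann problem in a planar domain has nonconstant positive solutions when the diffusion is large. The question comes from models of chemotaxis and morphogenesis, where a nonconstant steady state is a spatial pattern \cite{LNT}. We begin with what is known for polynomial growth.

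Consider, in a smooth bounded domain $\Omega\subset\R^n$,
\begin{equation}\label{P}
\begin{cases}
-d\Delta u+u=g(u),\quad u>0&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Let $g(t)=t^p$ with $p>1$ subcritical. Lin, Ni and Takagi \cite{LNT} proved that nonconstant solutions exist for small $d$, that all solutions are bounded independently of $d$, and that all solutions are constant for large $d$. We call the last statement the \emph{Lin--Ni property}. Ni and Takagi \cite{NT1,NT2} then showed that, for small $d$, a ground state is a single boundary spike near a point of maximal mean curvature.

Lin and Ni \cite{LN} conjectured that the Lin--Ni property holds for every $p>1$. At the critical Sobolev exponent the answer depends on the dimension and on the domain. Radial solutions were studied by Adimurthi and Yadava \cite{AY2}. Positive results are due to Zhu \cite{Zhu} and to Druet, Robert and Wei \cite{DRW}, and counterexamples to Rey and Wei \cite{RW} and to Wang, Wei and Yan \cite{WWY}. See \cite{X} for recent progress.

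In the plane every power is subcritical, and the question concerns exponential growth. The following result answers a conjecture of Calanchi, Ciraolo and Messina \cite{CCM}.
\medskip

\noindent\textbf{Theorem A.} (Seo \cite{Seo}) \textit{Let $n=2$ and $g(t)=(e^t-1)/A$ with $A>1$. Then \eqref{P} has the Lin--Ni property.}
\medskip

Its proof uses the inequality of Brezis and Merle \cite{BM}, which does not reach beyond the growth $e^{Ct}$. Critical growth in the plane is much faster. It is given by the inequality of Trudinger \cite{Tr} and Moser \cite{Mo}, whose Neumann form is due to Chang and Yang \cite{CY}:
\begin{equation}\label{CY}
\sup\Big\{\int_\Omega e^{2\pi z^2}dx:\ \int_\Omega|\nabla z|^2dx\le1,\ \int_\Omega z\,dx=0\Big\}<\infty .
\end{equation}
Existence for Neumann problems with this growth goes back to Adimurthi and Yadava \cite{AY1}. Chen, Lu and Zhang \cite{CLZ} extended the spike theory of Ni and Takagi to the ground states of \eqref{P} with $g(t)=t(e^{t^2}-1)$. Their work is our starting point. It leaves open the other two conclusions of \cite{LNT}, which concern all solutions.

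More is known for the Dirichlet problem. Atkinson and Peletier \cite{AP}, de Figueiredo and Ruf \cite{FR} and Naimen \cite{Na} studied radial solutions with critical or supercritical growth. Druet and Thizy \cite{DT} described blow-up under an energy bound. Hu, Wu and Zou \cite{HWZ} recently proved such a bound for $-\Delta u=\lambda ue^{u^2}$ in simply connected domains. Mancini and Thizy \cite{MT} found radial bubbles with a nonzero weak limit for $\lambda ue^{u^2-\theta u}$. Their example is the closest precedent for the solutions constructed below.

We now state our results. From here on $n=2$, solutions belong to $C^2(\overline\Omega)$, and $g$ satisfies the following conditions.
\begin{itemize}
\item[$(g_1)$] $g\in C^1([0,\infty))$, $g\ge0$, $g(0)=0$, $g'(0)<1$ and $g(t)/t\to\infty$ as $t\to\infty$. The equation $g(t)=t$ has exactly one positive root $a$, and $g'(a)>1$.
\item[$(g_2)$] For large $t$, $g$ is a logarithmico-exponential function. That is, it is built from $t$ and constants by finitely many arithmetic operations, exponentials and logarithms.
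\end{itemize}
Condition $(g_2)$ excludes oscillation at infinity, but allows any tower of exponentials. It ensures the existence of
\[
\alpha:=\lim_{t\to\infty}t^{-2}\log g(t)\in[0,\infty].
\]
The growth is subcritical, critical or supercritical according as $\alpha=0$, $0<\alpha<\infty$ or $\alpha=\infty$. The decisive condition is
\begin{equation}\tag{W}\label{W}
0<\alpha<\infty,\qquad \lim_{t\to\infty}\frac{t\,g(t)}{e^{\alpha t^2}}=0,\qquad \lim_{t\to\infty}\frac{t\,g(t)}{e^{\alpha(t-a)^2}}=\infty .
\end{equation}
Let $0<\lambda_1\le\lambda_2\le\cdots$ be the nonzero Neumann eigenvalues of $-\Delta$ in $\Omega$.

\begin{theorem}\label{T1}
If \eqref{W} holds, then \eqref{P} has a nonconstant solution for every $d>0$ different from the numbers $(g'(a)-1)/\lambda_k$, $k\ge1$.
\end{theorem}

\begin{theorem}\label{T2}
If \eqref{W} does not hold, there is $d_0=d_0(\Omega,g)$ such that $u\equiv a$ is the only solution of \eqref{P} for $d>d_0$.
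\end{theorem}

Hence \emph{the Lin--Ni property holds if and only if \eqref{W} fails}. In particular it does not depend on the domain.

\begin{remark}
The following functions satisfy $(g_1)$ and $(g_2)$.
\begin{itemize}
\item For $t(e^{t^q}-1)$ the property holds for every $q>0$.
\item For $t(e^{t^2}-1)(1+t^2)^{-s}$ it holds if and only if $s\le1$.
\item For $t(e^{t^2}-1)e^{-\theta t}$ it holds if and only if $\theta\le0$. (Here $e^{a^2}-1=e^{\theta a}$, so $a>\theta$.)
\end{itemize}
So the equation of \cite{CLZ} is rigid for large $d$, but any factor $e^{-\theta u}$ with $\theta>0$ destroys this.
\end{remark}

The next result describes all patterns that survive large diffusion.

\begin{theorem}\label{T3}
Assume \eqref{W} and let $u_d$ be nonconstant solutions with $d\to\infty$. Then $\max u_d\ge cd$ for some $c>0$, and for every $q<\infty$
\[
u_d\to a_*:=\lim_{t\to\infty}\Big(t-\frac{2g(t)\log g(t)}{g'(t)}\Big)\in[0,a]\quad\text{in }L^q(\Omega).
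\]
\end{theorem}

In the third example $a_*=\theta/2$, so the limit is a constant that does not solve the equation. Our last result holds for all $d$ and applies to $t(e^{t^2}-1)$.

\begin{theorem}\label{T4}
Assume $t^{-1}\log g(t)\to\infty$. Assume also that either $\alpha=0$, or $0<\alpha<\infty$ and $t\,g(t)e^{-\alpha t^2}\to\infty$. Then $u\le C(\Omega,g)$ for every $d>0$ and every solution $u$ of \eqref{P}.
\end{theorem}

The idea behind \eqref{W} is as follows. Put $h=\log g$ and
\[
\Theta_b(t)=(t-b)h'(t)-2h(t)-2\log h'(t).
\]
A quantity of this kind occurs in the radial analysis of \cite{AP}. Formally, a bubble of height $t$ descends at unit distance to the level $b$ at which $\Theta_b(t)\approx0$. Integrating the equation forces this level to lie between $0$ and $a$.

The main difficulty is that neither the number of bubbles nor their arrangement is controlled. For supercritical growth there are even infinite towers \cite{Na}. We therefore do not decompose solutions into bubbles. Instead we take the best exponential bound on the distribution function of $u$, and show by a Pohozaev inequality that it would improve itself if $\Theta_b$ were large.

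\begin{remark}
We do not know whether the exceptional values in Theorem \ref{T1} can be removed. We also do not treat existence for small $d$ when \eqref{W} fails.
\end{remark}

Section 2 contains the two basic estimates, Propositions \ref{low} and \ref{peak}. Theorem \ref{T1} is proved in Section 3, Theorems \ref{T2} and \ref{T3} in Section 4, and Theorem \ref{T4} in Section 5.

\section{Some necessary lemmas}

We write $\mu=1/d$, $f(t)=g(t)-t$ and $t^\pm=\max\{\pm t,0\}$, and $\bar u$ is the mean of $u$ over $\Omega$. Positive constants $c,C$ depend only on $\Omega$ and $g$ unless we say otherwise.

Logarithmico-exponential functions are closed under differentiation and are eventually monotone \cite{Ha}. So each has a limit in $[-\infty,\infty]$, and l'H\^opital's rule applies to their quotients. We denote the limit of $\Theta_b$ by $\Theta_b(\infty)$.

\begin{lemma}\label{calc}
Suppose $h(t)/t\to\infty$. Then $h'\to\infty$, and $h''>0$ and $h\le th'$ for large $t$. Moreover:
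\begin{itemize}
\item[(i)] If $\alpha<\infty$, then $h'/t\to2\alpha$, and $th''\le2h'$ for large $t$.
\item[(ii)] If $\alpha>0$, then $h''/h'^2\to0$. For large $t\le t'$ we have $h(t)\le0.55\,th'(t)$ and $c\le h''(t)\le2h''(t')$.
\item[(iii)] If $\alpha=0$, then $\Theta_0(\infty)=-\infty$. If $\alpha=\infty$, then $\Theta_a(\infty)=+\infty$.
\item[(iv)] If $0<\alpha<\infty$, then $t\,g(t)e^{-\alpha(t-b)^2}$ tends to $0$ if and only if $\Theta_b(\infty)=+\infty$, and to $\infty$ if and only if $\Theta_b(\infty)=-\infty$.
\end{itemize}
Consequently \eqref{W} holds if and only if $\Theta_0(\infty)=+\infty$ and $\Theta_a(\infty)=-\infty$.
\end{lemma}

\begin{proof}
The functions $h/t$ and $h'$ tend to infinity, so they eventually increase. In (i), $h'/t^2$ tends to zero and so eventually decreases. In (ii), $h''\to2\alpha$ and $h/t^{1.9}$ eventually increases. Also $(1/h')'$ has a limit, which must be zero.

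If $\alpha=0$, then $h/t^2$ eventually decreases, so $\Theta_0\le-2\log h'$. If $\alpha=\infty$, then $h/(t-a-1)^2$ eventually increases, so $\Theta_a\ge h'-2\log h'$. This proves (iii).

For (iv), let $R=h+\log t-\alpha(t-b)^2=o(t^2)$. Then $(t-b)R'-2R=\Theta_b+O(1)$, whence
\[
R(t)=-(t-b)^2\int_t^\infty\frac{\Theta_b(s)+O(1)}{(s-b)^3}\,ds .
\]
Since $\Theta_b$ has a limit, (iv) follows. For the last assertion use also $\Theta_a\le\Theta_0$.
\end{proof}

Fix $t_0\ge20(a+1)$ so large that, on $[t_0,\infty)$, $g$ is smooth and increasing, $g(t)\ge2t$, and the applicable inequalities of Lemma \ref{calc} hold. Put $t_1=t_0+1$. Choose a smooth $g_1:\R\to[0,\infty)$ with $g_1=0$ on $(-\infty,t_0]$, $g_1\le g$ on $[t_0,t_1]$ and $g_1=g$ on $[t_1,\infty)$. Let $G_1(t)=\int_0^tg_1$. Then $g_1\le2f^+$ on $[0,\infty)$, and $f_0:=f-g_1$ is Lipschitz there.

We cover $\overline\Omega$ by finitely many sets $\Phi(B_1)$, where the charts $\Phi:\overline B_4\to\overline\Omega$ are chosen as follows. Near an interior point, $\Phi$ is a similarity. Near a boundary point, $\Phi(x)=\varphi(x_1,|x_2|)$, where $\varphi$ maps a half-disc conformally into $\Omega$, is smooth up to the diameter, and sends the diameter into $\partial\Omega$. Each $\Phi$ is at most two-to-one, and its area factor $V$ is positive and Lipschitz. If $u\in C^2(\overline\Omega)$ and $\partial_\nu u=0$, then $v=u\circ\Phi$ is $C^2$ and $\Delta v=V\,(\Delta u)\circ\Phi$.

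Up to Proposition \ref{low}, $u$ is any nonconstant function in $C^2(\overline\Omega)$ with $\partial_\nu u=0$. It may change sign. Define $\rho$ and $M$ by
\begin{equation}\label{M}
-\Delta u=\mu g_1(u)+\rho,\qquad M=\mu\int_\Omega g_1(u)\,dx+\|\rho\|_{L^4(\Omega)} .
\end{equation}
The Neumann Green function is bounded in absolute value by $C(1+|\log|x-y||)$. Hence, for $q<\infty$,
\begin{equation}\label{Lq}
\|u-\bar u\|_{L^q}\le C_q\|\Delta u\|_{L^1}\le C_qM .
\end{equation}
In a chart, put $\sigma=\mu Vg_1(v)$ and $\mathcal G=\mu VG_1(v)$, both extended by zero outside $B_4$. Then $\int\sigma\le2M$, and \eqref{Lq} and interior estimates give
\begin{equation}\label{rep}
v(x)=\bar u+\frac1{2\pi}\int\log\frac1{|x-y|}\,\sigma(y)\,dy+w(x),\qquad\|w\|_{C^1(\overline B_3)}\le CM .
\end{equation}
For $x\in B_1$ and $0<r\le1$, set
\[
\omega(y)=\Big(1+\frac{|y-x|^2}{r^2}\Big)^{-1/2},\qquad X=\int\omega^2\sigma,\qquad Y=\int\omega\sigma .
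\]
Note that $X\le Y\le2M$.

The next lemma uses the symmetrization of a double integral, as in \cite{Sch,SS}. The vector field is chosen so that the kernel dominates a product with no loss in the constant.

\begin{lemma}\label{poho}
We have $XY\le8\pi\int\omega\,\mathcal G+Cr\big(M^2+\int\mathcal G\big)$.
\end{lemma}

\begin{proof}
Let $\xi_0(y)=\omega(y)(y-x)$. Then $|\xi_0|\le r$ and $\operatorname{div}\xi_0=\omega+\omega^3\le2\omega$. We claim that
\begin{equation}\label{ker}
k(y,z):=\frac{(\xi_0(y)-\xi_0(z))\cdot(y-z)}{|y-z|^2}\ge\frac12\,\omega(y)\omega(z)\big(\omega(y)+\omega(z)\big).
\end{equation}
By scaling, take $x=0$ and $r=1$. Let $\vartheta$ be the angle between the vectors $P=(y,1)$ and $Q=(z,1)$ of $\R^3$. Their lengths are $1/\omega(y)$ and $1/\omega(z)$, and the numerator in \eqref{ker} equals
\[
\Big(\frac P{|P|}-\frac Q{|Q|}\Big)\cdot(P-Q)=(|P|+|Q|)(1-\cos\vartheta).
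\]
Now $1-\cos\vartheta\ge\frac12\sin^2\vartheta$ and $|P||Q|\sin\vartheta=|P\times Q|\ge|y-z|$. This proves \eqref{ker}.

Let $\xi=\zeta\xi_0$, where $\zeta\in C_c^\infty(B_3)$, $0\le\zeta\le1$ and $\zeta=1$ on $B_2$. The Lipschitz constant of $\xi-\xi_0$ on $\R^2$ is at most $Cr$. Integration by parts gives
\[
\int\sigma\,\xi\cdot\nabla v=-\mu\int G_1(v)\operatorname{div}(V\xi)\ge-2\int\omega\,\mathcal G-Cr\int\mathcal G .
\]
On the other hand, inserting \eqref{rep}, symmetrizing and using \eqref{ker}, we get
\[
\int\sigma\,\xi\cdot\nabla v\le-\frac1{4\pi}\iint k(y,z)\sigma(y)\sigma(z)+CrM^2\le-\frac{XY}{4\pi}+CrM^2 .
\]
The two inequalities give the lemma.
\end{proof}

\begin{lemma}\label{adm}
There are constants $C_0>0$ and $C_1\ge|\Omega|$, depending only on $\Omega$, with the following property. Put $b=\bar u+C_0M$, and call $m>0$ \emph{admissible} if
\[
|\{u>t\}|\le C_1e^{-4\pi(t-b)/m}\quad\text{for all }t\in\R .
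\]
Then $2M$ is admissible. For every $m>0$, so is $m+2E(m)/m$, where
\[
E(m)=\mu\int_\Omega\big(8\pi G_1(u)-m\,g_1(u)\big)^+dx .
\]
\end{lemma}

\begin{proof}
Let $m'$ be either of the two numbers. We first show that, in every chart,
\begin{equation}\label{X}
X\le m'+CM\sqrt r .
\end{equation}
This is clear if $m'\ge2M$. Otherwise $m'=m+2E(m)/m<2M$, so $m\le2M$ and $E(m)\le2M^2$. It follows that
\[
8\pi\int\mathcal G\le2mM+2E(m)\le8M^2,\qquad 8\pi\int\omega\,\mathcal G\le mY+2E(m).
\]
By Lemma \ref{poho}, $XY\le mY+2E(m)+CrM^2$. If $X>\max\{m,M\sqrt r\}$, we divide by $Y\ge X$ and obtain \eqref{X}. In the opposite case \eqref{X} is trivial.

For $0<\delta\le1$ we have
\[
\log\frac1{|x-y|}\le\int_\delta^1\omega(y)^2\,\frac{dr}r+K_\delta(x-y),\qquad K_\delta(z)=\frac12\log\Big(1+\frac{\delta^2}{|z|^2}\Big).
\]
So \eqref{rep} and \eqref{X} give
\[
v\le\bar u+CM+\frac{m'}{2\pi}\log\frac1\delta+K_\delta*\sigma\quad\text{in }B_1 .
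\]
Since $\|K_\delta*\sigma\|_{L^2}\le C\delta M$, the set $\{K_\delta*\sigma>M\}$ has measure at most $C\delta^2$. Summing over the charts, we find
\[
\Big|\Big\{u>b+\frac{m'}{2\pi}\log\frac1\delta\Big\}\Big|\le C_1\delta^2
\]
for suitable $C_0,C_1$. This is the required bound for $t\ge b$. For $t<b$ it follows from $C_1\ge|\Omega|$.
\end{proof}

Our first basic estimate bounds the mean of $u$ from below.

\begin{proposition}\label{low}
Let $\alpha>0$ and $0<\mu\le\mu_0$. There are constants $M_0,C$, depending on $\Omega$, $g$ and $\mu_0$, with the following property. If $M\le M_0$ and $b=\bar u+C_0M\le a<\max u$, then there is $\beta>t_1$ such that, with $p=h'(\beta)$,
\[
p\ge\frac{4\pi}M,\qquad|\{u>t\}|\le C_1e^{-p(t-b)/2}\ \text{ for all }t,\qquad\Theta_b(\beta)\le C .
\]
\end{proposition}

\begin{proof}
Let $m_*\le2M$ be the infimum of the admissible numbers. It is positive because $\max u>b$, and it is admissible. Put $p=8\pi/m_*$, which is large when $M_0$ is small, and define $\beta$ by $h'(\beta)=p$. The first two assertions then hold.

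For the third, set
\[
\beta_1=\beta+\frac1p,\qquad p_1=h'(\beta_1),\qquad\kappa=p_1-p,\qquad m=\frac{8\pi}{p_1}.
\]
By Lemma \ref{calc}(ii), $p_1\le2p$, $\beta\le Cp$ and $\kappa\ge h''(\beta)/(2p)\ge c/p$. The same lemma gives
\begin{equation}\label{hp}
p_1-h'(t)\le\kappa+2h''(\beta)(\beta-t)^+\le\kappa\big(1+4p(\beta-t)^+\big),\quad t_1\le t\le\beta_1 .
\end{equation}
By Lemma \ref{adm} and the minimality of $m_*$,
\begin{equation}\label{Elow}
E(m)\ge\frac m2(m_*-m)=\frac{m^2\kappa}{2p}\ge\frac{2\pi m\kappa}{p^2}.
\end{equation}

We now bound $E(m)$ from above. The function $8\pi G_1-mg_1$ vanishes for $t\le t_0$ and is at most $C$ on $[t_0,t_1]$. For $t\ge t_1$ its derivative is $mg(p_1-h')$, which is negative beyond $\beta_1$. Hence
\[
E(m)\le C|\{u>t_0\}|+Cm\int_{t_1}^{\beta_1}|\{u>t\}|\,g(t)\big(p_1-h'(t)\big)dt .
\]
Let $\chi(t)=h(t)-p(t-b)/2$. By \eqref{hp},
\[
E(m)\le Ce^{-p}+Cm\kappa\int_{t_1}^{\beta_1}e^{\chi(t)}\big(1+4p(\beta-t)^+\big)dt .
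\]
Define $\beta_2$ by $h'(\beta_2)=3p/4$. On $[t_1,\beta_2]$, Lemma \ref{calc}(ii) and $b\le a\le t/20$ give
\[
\chi(t)\le0.55\cdot\tfrac34\,pt-\tfrac12pt+\tfrac1{40}pt\le-\tfrac1{20}pt .
\]
On $[\beta_2,\beta]$ we have $\chi(t)\le\chi(\beta)-p(\beta-t)/4$. On $[\beta,\beta_1]$ we have $\chi\le\chi(\beta)+2$. Therefore
\[
E(m)\le Ce^{-p}+Cm\kappa\big(pe^{-p}+p^{-1}e^{\chi(\beta)}\big).
\]
Comparing with \eqref{Elow} and using $m\kappa\ge c/p^2$, we obtain
\[
1\le Cp^4e^{-p}+Cp\,e^{\chi(\beta)} .
\]
For large $p$ this gives $p\,e^{\chi(\beta)}\ge c$. Since $\Theta_b(\beta)=-2\log\big(p\,e^{\chi(\beta)}\big)$, the proof is complete.
\end{proof}

The second basic estimate will bound the mean from above. It is in the spirit of the $\sup+\inf$ inequality \cite{BLS} and of \cite{KS}. Its proof uses the isoperimetric argument of Ding, reported in \cite{CL}.

\begin{proposition}\label{peak}
Let $h(t)/t\to\infty$ and $\alpha<\infty$. Suppose $v_j\in C^2(B_1)$ satisfy
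\[
-\Delta v_j=\mu_jV_jf(v_j),\qquad0<v_j\le v_j(0)=\gamma_j\to\infty .
\]
Assume that $\mu_j$, $V_j$, $1/V_j$ and the Lipschitz constants of $V_j$ are positive and bounded above, the last possibly zero, and that $\log\mu_j=o(h(\gamma_j))$. Fix $r_1\in(0,1]$. Then, along a subsequence and with $C$ independent of $j$,
\[
\frac1{2\pi}\int_{B_{r_1}}\log\frac{r_1}{|x|}\,\mu_jV_jg_1(v_j)\,dx\ge\gamma_j-\frac{\Theta_0(\gamma_j)-2\log\mu_j+C}{h'(\gamma_j)} .
\]
\end{proposition}

\begin{proof}
We drop the index and set
\[
p=h'(\gamma),\quad\delta^{-2}=\mu V(0)\,p\,g(\gamma),\quad S=\log\frac{r_1}\delta,\quad z(y)=p\,\big(v(\delta y)-\gamma\big).
\]
Then $2S=h(\gamma)+\log p+\log\mu+O(1)\sim h(\gamma)$, and $z\le0=z(0)$. Moreover $-\Delta z=q_1+q_0$, where
\[
0\le q_1=\frac{V(\delta y)}{V(0)}\,\frac{g_1(v(\delta y))}{g(\gamma)}\le C,\qquad|q_0|\le\frac{C\gamma}{g(\gamma)}\le e^{-S}.
\]
Let $m(r)=\frac1{2\pi}\int_{B_r}q_1$, a nondecreasing function. The integral in the statement, with its factor $\frac1{2\pi}$, equals $p^{-1}\int_0^{e^S}m(r)\,dr/r$. So it suffices to prove
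\begin{equation}\label{goal}
\int_1^{e^S}m(r)\,\frac{dr}r\ge4S-C .
\end{equation}
Put $R=S^6$ and $T=3\log S$. If $m(R)\ge4.1$ along a subsequence, then \eqref{goal} is clear. We therefore assume $m(R)<4.1$.

\emph{Step 1. Decay.} By Lemma \ref{calc}, $0\le h''\le4p/\gamma$ on $[\gamma/2,\gamma]$, and $\gamma p\ge S$. Also $T/p=o(\gamma)$. Taylor's formula for $h$ shows that both $q_1$ and $q_1+q_0$ have the form
\begin{equation}\label{taylor}
e^z\Big(1+O\Big(\frac{1+z^2}S\Big)\Big)\quad\text{on }B_R\cap\{z\ge-T\}.
\end{equation}
By Harnack's inequality and elliptic estimates, a subsequence of $z$ converges in $C^1_{loc}$ to a solution of $-\Delta Z=e^Z$ in $\R^2$ with $\int e^Z<\infty$. Every such solution has $\int e^Z=8\pi$ \cite{CL}. Hence $m(R_0)\ge3.9$ for some fixed $R_0\ge1$.

Consider
\[
N(y)=\frac1{2\pi}\int_{B_R}\log\frac{|y'|}{|y-y'|}\,(q_1+q_0)(y')\,dy' .
\]
On $B_R$ the term $q_0$ contributes $o(1)$, and $N\ge-C\log R$. So the harmonic function $z-N$ is at most $C\log R$ in $B_R$, and it vanishes at $0$. By Harnack's inequality, $|z-N|\le1$ in $B_{\sqrt R}$.

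Let $|y|\ge2R_0$. For $|y'|\le R_0$ the logarithm in $N$ is at most $C-\log|y|$. For $|y'|>R_0$ it is at most $\log(1+|y|)+\log^+(1/|y-y'|)$. Since $m(R)-m(R_0)\le0.2$ and $q_1\le C$, we conclude that
\begin{equation}\label{decay}
z(y)\le C-3\log(1+|y|)\quad\text{in }B_{\sqrt R}.
\end{equation}

\emph{Step 2. The mass.} For $0<\tau\le T$ let
\[
D_\tau=B_{\sqrt R}\cap\{z>-\tau\},\qquad A(\tau)=|D_\tau|,\qquad I(\tau)=\int_{D_\tau}e^z .
\]
By \eqref{decay}, $D_\tau\subset B_{Ce^{\tau/3}}\Subset B_{\sqrt R}$. By \eqref{taylor} and \eqref{decay}, the integrals of $q_1$ and of $q_1+q_0$ over $D_\tau$ both equal $I(\tau)+O(1/S)$. For almost every $\tau$, the coarea formula and the isoperimetric inequality give
\[
\Big(I+\frac CS\Big)I'\ge e^{-\tau}\int_{\partial D_\tau}|\nabla z|\int_{\partial D_\tau}\frac1{|\nabla z|}\ge4\pi e^{-\tau}A .
\]
We integrate, using that $I$ is nondecreasing and that $\int_0^\tau e^{-t}A(t)\,dt=I(\tau)-e^{-\tau}A(\tau)$. This yields
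\[
\tfrac12I^2+CI/S\ge4\pi\big(I-Ce^{-\tau/3}\big).
\]
Since $I(1)\ge c$, we get $I(\tau)\ge8\pi-C/S-Ce^{-\tau/3}$ for $1\le\tau\le T$. As $m$ is nondecreasing and $e^{T/3}=S$, it follows that $m(r)\ge4-C/S-C/r$ for $1\le r\le e^S$. This proves \eqref{goal}.
\end{proof}

\section{The proof of Theorem \ref{T1}}

In this section \eqref{W} holds, $d$ is fixed with $\mu f'(a)\ne\lambda_k$ for all $k$, and constants may depend on $d$. We first modify $f$ so that $0$ is no longer a solution. We then find a nonconstant solution of the modified problem, and show that it does not reach the modified range.

For small $\eta>0$ choose $f_\eta\in C^1(\R)$ such that
\[
f_\eta=f\ \text{ on }[\eta,\infty),\qquad f_\eta(t)=\eta(t-1)\ \text{ for }t\le0,
\]
and such that $-C\eta\le f_\eta\le-c\eta$ and $|f_\eta'|\le C$ on $[0,\eta]$. The only zero of $f_\eta$ is $a$. Put
\[
F_\eta(t)=\int_a^tf_\eta,\qquad J(u)=\frac12\int_\Omega|\nabla u|^2dx-\mu\int_\Omega F_\eta(u)\,dx,\qquad\ell_*=\frac\pi\alpha .
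\]
By \eqref{CY}, $J$ is $C^2$ on $H^1(\Omega)$ and its critical points belong to $C^2(\overline\Omega)$. Note that $J(a)=0$.

Uniformly in $\eta$, we have
\[
tf_\eta(t)-2F_\eta(t)\ge\tfrac12t^+g(t^+)-\eta t^--C,\qquad f_\eta(t)\le g(t^+)-\eta t^- .
\]
Combining these, we obtain, with $C$ independent of $\eta$,
\begin{equation}\label{coer}
\mu\int_\Omega\Big(\frac14u^+g(u^+)+\eta u^-\Big)dx\le C+2J(u)-J'(u)(u-2).
\end{equation}

\begin{lemma}\label{morse}
For each small $\eta$, $J$ has a nonconstant critical point $u_\eta$ with $J(u_\eta)\le\ell_*$.
\end{lemma}

\begin{proof}
Suppose that $a$ is the only critical point with $J\le\ell_*$. Constants in this proof may depend on $\eta$, and $J^\ell$ denotes $\{J\le\ell\}$. Following an idea of Bahri and Coron \cite{BC}, we shall kill a nonzero homology class by adding a bubble.

\emph{Step 1. The Palais--Smale condition holds at every level $\ell<\ell_*$.} Let $J(u_j)\to\ell$ and $J'(u_j)\to0$. By \eqref{coer},
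\[
\|u_j\|_{L^1}+\int u_j^+g(u_j^+)\le C+o(\|u_j\|_{H^1}).
\]
We have $F_\eta(t)\le C(1+t^2+g(t^+))$ and $\|u\|_{L^2}^2\le C\|u\|_{L^1}\|u\|_{H^1}$. The bound on $J(u_j)$ therefore shows that $u_j$ is bounded in $H^1$.

Hence $g(u_j^+)$ is equi-integrable. Along a subsequence $u_j\rightharpoonup u$, and $f_\eta(u_j)$ and $F_\eta(u_j)$ converge in $L^1$. So $u$ is a critical point with $J(u)\le\ell$, which means $u=a$. It follows that $\|\nabla u_j\|_{L^2}^2\to2\ell<2\pi/\alpha$. Since $g(t)\le Ce^{\alpha t^2}$, \eqref{CY} bounds $f_\eta(u_j)$ in $L^q$ for some $q>1$. Testing with $u_j-a$ gives $u_j\to a$ in $H^1$.

\emph{Step 2. A nonzero class.} The critical point $a$ is nondegenerate. Its negative space $H^-$ is spanned by the first $k\ge1$ Neumann eigenfunctions. Let $D$ be a small closed ball about $a$ in $a+H^-$, on which $J(v)\le-c\|v-a\|_{H^1}^2$. Choose $\kappa>0$ with $J\le-2\kappa$ on $\partial D$. By Step 1, the second deformation lemma and the Morse lemma \cite[Chapter I]{Ch}, $D$ represents a nonzero class in $H_k(J^\ell,J^{-\kappa})$ for every $\ell\in(0,\ell_*)$.

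Put $K=2(\kappa+\ell_*)$. The gradient flow deforms $\partial D$ within $J^{-2\kappa}$ into $J^{-2K}$. We attach this deformation to $D$ and project onto the span of the first $N$ Neumann eigenfunctions. The projections converge to the identity uniformly on compact sets. So for large $N$ we obtain a continuous map $\Gamma$ from the closed unit ball $\overline B$ of $\R^k$ into this span, with the following properties.
\begin{itemize}
\item It parametrizes $D$ on $\frac12\overline B$, and $J\circ\Gamma\le-\kappa$ elsewhere.
\item It satisfies $J\circ\Gamma\le-K$ on $\partial B$.
\item It represents the same class as $D$.
\end{itemize}
Since the span is finite dimensional, the numbers $\varepsilon(v)=\|v-a\|_{C^2}$ are bounded on $\Gamma(\overline B)$, and $J(v)\le-c\,\varepsilon(v)^2$ there.

\emph{Step 3. Adding a bubble.} Fix $x_0\in\partial\Omega$ and let
\[
\phi(x)=\min\Big\{1,\ \frac1L\log^+\frac1{|x-x_0|}\Big\}.
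\]
Then
\[
\|\nabla\phi\|_{L^2}^2\le\frac\pi L+\frac C{L^2},\qquad\|\phi\|_{L^2}\le\frac CL,\qquad|\{\phi=1\}|\ge ce^{-2L}.
\]
We claim that, for large $L$,
\begin{equation}\label{bub}
J(v+\tau\phi)<\tfrac12J(v)+\ell_*\quad\text{for all }v\in\Gamma(\overline B)\text{ and }\tau\ge0,
\end{equation}
and that the left side tends to $-\infty$ uniformly in $v$ as $\tau\to\infty$.

Write $\varepsilon=\varepsilon(v)$ and $s=\tau-\varepsilon$. Since $\partial_\nu v=0$, we have $|J'(v)\phi|\le C\varepsilon/L$. The remainder
\[
F_\eta(v+\tau\phi)-F_\eta(v)-f_\eta(v)\tau\phi
\]
is at least $-C\tau^2\phi^2$, because $f_\eta'\ge-C$. If $\alpha s^2>L$, then $s$ is large and positive, and on $\{\phi=1\}$ the remainder is at least $\frac12F_\eta(a+s)$. By Young's inequality, the terms containing $\varepsilon$ are bounded by $-\frac12J(v)+Cs^2/L^2$. Thus
\[
J(v+\tau\phi)\le\frac12J(v)+\frac{\pi s^2}{2L}+\frac{Cs^2}{L^2}-c\,e^{-2L}F_\eta(a+s)\,\mathbf 1_{\{\alpha s^2>L\}} .
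\]
This gives \eqref{bub} when $\alpha s^2\le L$.

Now let $\alpha s^2>L$. Integrating the last condition in \eqref{W} over $[a+s-1/s,\,a+s]$ gives $F_\eta(a+s)\ge W_Ls^{-2}e^{\alpha s^2}$, where $W_L\to\infty$ as $L\to\infty$. With $y=\alpha s^2-2L>-L$, we obtain
\[
L\Big(J(v+\tau\phi)-\frac12J(v)-\ell_*\Big)\le\frac{\pi y}{2\alpha}+C\Big(2+\frac yL\Big)-\frac{c\,W_Le^y}{2+y/L}.
\]
For large $L$ the right side is negative for all $y>-L$, and it tends to $-\infty$ as $y\to\infty$. The claim follows.

Fix $\tau_1$ so large that $\Gamma+\tau_1\phi$ takes values in $J^{-\kappa}$. By \eqref{bub} and compactness, the homotopy $\Gamma+\tau\phi$, $0\le\tau\le\tau_1$, stays in $J^\ell$ for some $\ell\in(0,\ell_*)$. On $\partial B$ it stays below the level $-K/2+\ell_*=-\kappa$. So $\Gamma$ represents zero in $H_k(J^\ell,J^{-\kappa})$, contrary to Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
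If $\min u_\eta\ge\eta$ for some $\eta$, then $u_\eta$ solves \eqref{P} and we are done. Suppose instead that $u=u_\eta$ has $\min u<\eta$ along a sequence $\eta\to0$. Constants are now independent of $\eta$.

By \eqref{coer}, $\int u^+g(u^+)\le C$. Testing the equation with $u^+$ then bounds $u^+$ in $H^1$. Along a subsequence, $u^+\to u_0$ in $L^2$ and $g(u^+)\to g(u_0)$ in $L^1$. Since $\int f_\eta(u)=0$, we have $\max u>a$ and
\[
M_1:=\mu\int_\Omega|f_\eta(u)|=2\mu\int_{\{u>a\}}f(u)\le C .
\]
By \eqref{Lq}, $\|u-\bar u\|_{L^4}\le CM_1$.

\emph{Case 1: $u_0\not\equiv0$.} Then $\bar u$ is bounded, and testing with $u^-$ gives
\[
\|\nabla u^-\|_{L^2}^2=\mu\eta\int\big(u^-+(u^-)^2\big)\to0 .
\]
So a subsequence of $u^-$ tends in $L^2$ to a constant. This constant is zero because $u^+u^-=0$. Moreover
\[
-\Delta u+2\mu u\ge\mu(u^+-C\eta-3u^-).
\]
The Neumann Green function of $-\Delta+2\mu$ has a positive lower bound, and is bounded in $L^2$ uniformly in the pole. Hence $\min u\ge c\int u_0-o(1)$, a contradiction.

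\emph{Case 2: $u_0\equiv0$.} Then $M_1\to0$ and $\limsup\bar u\le0$. In \eqref{M} we have $\rho=\mu(f_\eta-g_1)(u)$. The function $f_\eta-g_1$ is Lipschitz uniformly in $\eta$, and $|\int\rho|=\mu\int g_1(u)\le M_1$. Therefore $|f_\eta(\bar u)|\le CM_1$ and $M\le CM_1$. Since $|f_\eta(t)|\ge ct$ on $[0,a/2]$, it follows that
\[
b=\bar u+C_0M\le CM_1\le a/4 .
\]
Proposition \ref{low} provides $\beta\to\infty$ and $p=h'(\beta)$. For $0\le t\le p/(4\alpha)$ we have $g(t)\le Ce^{pt/4}$. Using the bound on $|\{u>t\}|$, we get
\[
M_1\le C\int_{\{u>a\}}e^{pu/4}+\frac Cp\int_\Omega u^+g(u^+)\le Ce^{-pa/8}+\frac Cp\le\frac Cp .
\]
Thus $\Theta_0(\beta)=\Theta_b(\beta)+bp\le C$. This contradicts $\Theta_0(\infty)=+\infty$.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

For a solution $u$ of \eqref{P} we have $\rho=\mu f_0(u)$ in \eqref{M}. Write $\gamma=\max u$.

\begin{lemma}\label{large}
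If $\mu$ is small and $u$ is a nonconstant solution of \eqref{P}, then $\gamma>t_0$ and
\[
M\le C\mu,\qquad\min\{\bar u,\ a-\bar u\}\ge\frac{cM}\mu,\qquad h(\gamma)\ge\frac{c\gamma}M .
\]
\end{lemma}

\begin{proof}
Let $M'=\mu\int g_1(u)$ and $e=\|u-\bar u\|_{L^4}>0$. Since $\int f(u)=0$, $f\ge-C$ and $g_1\le2f^+$, we have $M'\le C\mu$. Also $\mu\int f_0(u)=-M'$, and $f_0$ is Lipschitz, so
\begin{equation}\label{bal}
\big|\mu|\Omega|f_0(\bar u)+M'\big|\le C\mu e .
\end{equation}
Hence $M\le CM'+C\mu e$, while $e\le CM$ by \eqref{Lq}. For small $\mu$ it follows that $e\le CM\le CM'\le C\mu$. In particular $M'>0$, so $\gamma>t_0$.

We have $f(t)\ge c(t-a)$ for $t\ge a$. If $\bar u\ge a+1$, then
\[
c|\Omega|\le\int f^+(u)=\int f^-(u)\le C|\{u<a\}|\le Ce^4,
\]
where $e$ is the norm above. This is false for small $\mu$. So $\bar u<a+1$, and \eqref{bal} gives $f(\bar u)=f_0(\bar u)\le-cM/\mu$. Thus $0<\bar u<a$. The second assertion follows because $f(0)=f(a)=0$ and $f$ is Lipschitz on $[0,a]$.

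Finally, apply Green's formula at a maximum point and split the integral at the radius $\min\{1,M/(\mu g(\gamma))\}$. This gives
\[
\gamma/2\le\gamma-\bar u\le CM\big(1+h(\gamma)+\log(1/M)\big).
\]
Since $M$ is small, $h(\gamma)\ge c\gamma/M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that nonconstant solutions exist along a sequence $\mu\to0$. We show that \eqref{W} holds. By Lemma \ref{large}, $h(\gamma)/\gamma\ge c/\mu\to\infty$. Hence $\gamma\to\infty$ and $h(t)/t\to\infty$, so Lemma \ref{calc} applies. Moreover
\begin{equation}\label{slope}
h'(\gamma)\ge c/M,\qquad\log\mu=o(h(\gamma)).
\end{equation}

\emph{Step 1: $\Theta_0(\infty)=+\infty$.} By Lemma \ref{calc}(iii) we may assume $\alpha<\infty$. Choose a chart and $x_0\in B_1$ with $v(x_0)=\gamma$. By \eqref{rep},
\[
\gamma\ge\bar u-CM+\frac1{2\pi}\int_{B_1(x_0)}\log\frac1{|y-x_0|}\,\sigma(y)\,dy .
\]
Proposition \ref{peak}, applied in $B_1(x_0)$ with $r_1=1$, gives along a subsequence
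\begin{equation}\label{up}
\Theta_0(\gamma)\ge(\bar u-CM)h'(\gamma)+2\log\mu-C .
\end{equation}
By Lemma \ref{large} and \eqref{slope}, the right side is at least $c/\mu+2\log\mu-C$. This tends to $+\infty$.

\emph{Step 2: $\Theta_a(\infty)=-\infty$.} By Lemma \ref{calc}(iii) we may assume $\alpha>0$. By Lemma \ref{large}, $b=\bar u+C_0M$ satisfies $a-b\ge cM/\mu$. Proposition \ref{low} gives $\beta\to\infty$ with $h'(\beta)\ge4\pi/M$ and
\begin{equation}\label{down}
\Theta_b(\beta)\le C .
\end{equation}
Therefore
\[
\Theta_a(\beta)=\Theta_b(\beta)-(a-b)h'(\beta)\le C-c/\mu\to-\infty .
\]
By Lemma \ref{calc}, the two steps together give \eqref{W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Under \eqref{W} we have $0\le\Theta_0\le ah'$ for large $t$. So
\[
a_*=\lim_{t\to\infty}\Big(t-\frac{2h}{h'}\Big)=\lim_{t\to\infty}\frac{\Theta_0}{h'}\in[0,a].
\]
Take any sequence $d\to\infty$. Since $h'(t)\le Ct$, \eqref{slope} gives $\gamma\ge c/M\ge cd$. Divide \eqref{up} by $h'(\gamma)\ge c/\mu$ and \eqref{down} by $h'(\beta)$. Along a subsequence we obtain $\limsup\bar u\le a_*$ and $\liminf\bar u\ge a_*$. As the sequence was arbitrary, $\bar u_d\to a_*$. By \eqref{Lq}, $\|u_d-\bar u_d\|_{L^q}\le C_q/d$, and the theorem follows.
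\end{proof}

\section{Proof of Theorem \ref{T4}}

By Lemma \ref{calc}, the hypotheses give $\Theta_0(\infty)=-\infty$. In particular \eqref{W} fails. By Theorem \ref{T2}, it is enough to consider $\mu\ge\mu_0:=1/d_0$.

Suppose that $u_j$ are solutions with $\mu_j\ge\mu_0$ and $\gamma_j=\max u_j\to\infty$. Choose a chart and $x_j\in B_1$ with $u_j(\Phi(x_j))=\gamma_j$. With $\varepsilon_j=(\mu_0/\mu_j)^{1/2}\le1$, set
\[
v_j(x)=u_j\big(\Phi(x_j+\varepsilon_jx)\big),\qquad V_j(x)=V(x_j+\varepsilon_jx),\qquad x\in\overline B_1 .
\]
Then $-\Delta v_j=\mu_0V_jf(v_j)$, and the hypotheses of Proposition \ref{peak} hold with the constant parameter $\mu_0$.

Fix $\Lambda\ge\mu_0\sup_j\max V_j$. Since $v_j>0$,
\[
-\Delta v_j+\Lambda v_j\ge\mu_0V_jg_1(v_j)\quad\text{in }B_1 .
\]
The Dirichlet Green function of $-\Delta+\Lambda$ in $B_1$ with pole at $0$ is positive and equals $\frac1{2\pi}\log\frac1{|x|}+O(1)$. So it is at least $\frac1{2\pi}\log^+\frac{r_1}{|x|}$ for some $r_1\in(0,1)$. Green's formula and Proposition \ref{peak} now give, along a subsequence,
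\[
\gamma_j\ge\frac1{2\pi}\int_{B_{r_1}}\log\frac{r_1}{|x|}\,\mu_0V_jg_1(v_j)\,dx\ge\gamma_j-\frac{\Theta_0(\gamma_j)+C}{h'(\gamma_j)} .
\]
Thus $\Theta_0(\gamma_j)\ge-C$, which contradicts $\Theta_0(\infty)=-\infty$. \qed

\end{document}
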